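\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[UKenglish]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cyw}{\operatorname{cyw}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\title{Cyclic decomposition of Brin--Thompson groups and embeddings in boundedly generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

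\begin{abstract}
A group is boundedly generated if it is the setwise product of finitely many cyclic subgroups, and the least number needed is its cyclic width. We prove that every finitely presented group embeds in a finitely presented group of cyclic width at most \(9\). In particular, one finitely presented boundedly generated group contains every recursively presented group. This follows from a bound of \(9\) on the cyclic width of twisted Brin--Thompson groups, obtained by adapting a method for writing infinite symmetric groups as products of abelian subgroups. Combining the bound with the recent solution of the Boone--Higman conjecture, we show that every finitely generated group with decidable word problem embeds in a finitely presented simple group of cyclic width at most \(9\). Finally, we show that the Brin--Thompson group \(nV\) is boundedly generated if and only if \(n\geq 2\).
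\end{abstract}

\maketitle

\section{Introduction}

The \emph{cyclic width} \(\cyw(G)\) of a group \(G\) is the least \(k\in\N\) for which there are cyclic subgroups \(C_1,\ldots,C_k\leq G\) with \(G=C_1C_2\cdots C_k\). If no such \(k\) exists then we put \(\cyw(G)=\infty\). Groups of finite cyclic width are called \emph{boundedly generated}. Carter and Keller showed that \(\operatorname{SL}_n(\Z)\) is boundedly generated for \(n\geq3\) \cite{CK}, and the property has since been used to prove Kazhdan's property (T) \cite{Shalom}. Among linear groups it is very restrictive \cite{ALP,CRRZ}.

For abstract groups, Muranov constructed an infinite simple group of cyclic width at most \(27\) \cite{Muranov}. His method imposes a relation for each element to be decomposed, and so does not provide a finite presentation. This leaves the problem of whether Higman's embedding theorem \cite{Higman} is compatible with bounded generation: is there a finitely presented boundedly generated group containing every recursively presented group? We recall this as a question of Osin, although we have not traced a printed source. Analogous questions have been answered for other properties, such as bounded acyclicity and uniform perfectness; see \cite{WWZZ}.

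If abelian factors are allowed in place of cyclic ones, then some very large groups have short decompositions. Ab\'ert proved that every infinite symmetric group is a product of \(289\) abelian subgroups \cite{Abert}, Seress reduced this to \(14\) \cite{Seress}, and Elliott and Levine reduced it to \(9\) for \(\Sym(\N)\) \cite{EL}. At the centre of the last proof is the fact that every permutation of a fixed moiety is the restriction of a product \(hv\), with \(h\) and \(v\) taken from two fixed abelian groups. These groups are uncountable, and \(h\) and \(v\) store the whole graph of the permutation.

Our aim is to show that the same strategy works in finitely presented groups with cyclic factors, the information being stored in the exponents. This solves the embedding problem, with a bound that does not depend on the group being embedded.

\begin{thmA}
Every finitely presented group embeds in a finitely presented group of cyclic width at most \(9\).
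\end{thmA}

The groups we use are the twisted Brin--Thompson groups of Belk and Zaremsky \cite{BZ}, in the generality introduced by Fournier-Facio, Wu and Zaremsky \cite{FWZ}. Many of these are simple, and we deduce that every countable group embeds in a simple group of cyclic width at most \(9\), which strengthens Muranov's result. They are also the targets in OpenAI's recent embedding theorem \cite{OAIsimple}, a strong form of the Boone--Higman conjecture. That theorem can therefore be strengthened as follows.

\begin{thmB}
A finitely generated group has decidable word problem if and only if it embeds in a finitely presented simple group of cyclic width at most \(9\). The simple group can be chosen to have type \(F_\infty\).
\end{thmB}

Our bound applies equally to Brin's groups \(nV\) \cite{Brin} with \(n\geq2\). Thompson's group \(V=1V\) behaves differently.

\begin{thmC}
If \(n\geq2\) then \(3\leq\cyw(nV)\leq9\), whereas \(\cyw(V)=\infty\).
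\end{thmC}

Our proof follows the three steps of \cite[Lemmas 3.9--3.11]{EL}: realise an arbitrary permutation on a moiety using two factors, conjugate to remove the effect outside the moiety, and move an arbitrary moiety into a fixed one. The first of these goes back to Ab\'ert and Seress. Each step needs a new proof for cyclic factors, and it is a coincidence that the totals agree. For the first step we build a reversible machine whose powers run through all words in a generating set. Placing group elements along an orbit is an idea of B.~H. and H.~Neumann \cite{NN}, and erasing a record by running a machine backwards is an idea of Bennett \cite{Bennett}. Reversible Turing machines were realised in \(2V\) by Belk and Bleak \cite{BB}, and Callard and Salo used powers of such a machine to find a distorted element \cite{CS}. Theorems A and C do not depend on \cite{OAIsimple}.

Section~\ref{sec:stacks} defines the groups and proves Proposition~\ref{prop:diagonal}, which contains everything we need about machines. Section~\ref{sec:width} bounds the cyclic width and deduces Theorems A and B. Section~\ref{sec:V} completes the proof of Theorem C.

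\section{Some Reversible Computation}\label{sec:stacks}

We write maps on the right and compose from left to right. We take \(0\in\N\), and write \(x^y=y^{-1}xy\) and \([x,y]=x^{-1}y^{-1}xy\).

Let \(\C\) be the set of left-infinite binary sequences. We think of such a sequence as a stack with its top on the right. Let \(G\) be a group acting, not necessarily faithfully, on a non-empty set \(S\), and put \(X=\C^S\times G\). Thus a point of \(X\) has one stack for each \(s\in S\). For a finite binary word \(w\), let \(p_s(w)\colon X\to X\) append \(w\) to stack \(s\). For \(\gamma\in G\), let \(\tau_\gamma\colon X\to X\) move the contents of each stack \(s\) to stack \(s\gamma\), and multiply the last coordinate on the right by \(\gamma\). For \(s\neq t\) we have
\[
p_s(v)p_s(w)=p_s(vw),\qquad p_s(v)p_t(w)=p_t(w)p_s(v),\qquad p_s(w)\tau_\gamma=\tau_\gamma p_{s\gamma}(w).
\]
A \emph{push} is a finite product of maps \(p_s(w)\). It has a word on each stack, and all but finitely many of these words are empty.

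\begin{defn}
Let \(Q\) be a finite set, whose elements we call \emph{states}. A \emph{brick} in \(Q\times X\) is a set \(\{q\}\times(X)p\), where \(p\) is a push; its \emph{words} are those of \(p\). A \emph{region} is a finite union of bricks. An \emph{elementary map} is a bijection between bricks of the form
\[
(q,(x)p)\mapsto(q',(x)\tau_\gamma p'),
\]
and \(\gamma\) is its \emph{twist}. A bijection between regions is \emph{admissible} if it is a disjoint union of finitely many elementary maps. When there is only one state we omit it. The \emph{twisted Brin--Thompson group} \(SV_G\) is the group of admissible permutations of \(X\).
\end{defn}

Regions are closed under Boolean operations, and every region is a disjoint union of finitely many bricks. Admissible maps are closed under composition, inversion and restriction to regions. Up to left--right conventions, \(SV_G\) is the group defined in \cite{FWZ}, and in \cite{BZ} when the action is faithful. The last coordinate of \(X\) only serves to record twists. If \(G\) is trivial and \(|S|=n\), then \(SV_G=nV\). We use the following known results.

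\begin{thm}[\cite{BZ,FWZ}]\label{thm:known}
The group \(SV_G\) is perfect, and \(\gamma\mapsto\tau_\gamma\) embeds \(G\) in it. Moreover, \(SV_G\) is:
\begin{itemize}
\item simple, if \(G\) acts faithfully;
\item finitely generated, if \(G\) is finitely generated and has finitely many orbits on \(S\);
\item finitely presented, if \(G\) is finitely presented, has finitely many orbits on \(S^2\), and has finitely generated point stabilisers;
\item of type \(F_\infty\), if \(G\) and the stabilisers of all finite subsets of \(S\) have type \(F_\infty\), and \(G\) has finitely many orbits on each \(S^n\).
\end{itemize}
\end{thm}

Write \(\Gamma=SV_G\). For a region \(D\subseteq X\), let \(\Gamma_D\) be the subgroup fixing \(X\setminus D\) pointwise. By a \emph{moiety} of a region \(Y\) we mean a region \(D\) with \(\varnothing\neq D\subsetneq Y\). The name is justified by the next lemma.

\begin{lemma}\label{lem:homog}
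There is an admissible bijection between any two non-empty regions. Consequently \(\Gamma_D\cong\Gamma\) for every non-empty region \(D\subseteq X\), and every admissible bijection between moieties of a region \(Y\) extends to an admissible permutation of \(Y\).
\end{lemma}
\begin{proof}
Partition both regions into bricks. Every brick is a disjoint union of two bricks, so we can make the numbers of bricks equal, and then match them by elementary maps. For the last assertion, apply this to the complements of the two moieties.
\end{proof}

Until the end of the proof of Theorem~\ref{thm:main}, we make the following assumption.
\begin{equation}\label{eq:star}
\begin{gathered}
G\text{ is finitely generated and has finitely many orbits on }S,\text{ and}\\
\text{either }|S|\geq3,\text{ or }|S|=2\text{ and the action is trivial.}
\end{gathered}\tag{$\star$}
\end{equation}
The rest of this section proves the next proposition. Its two parts are our replacements for \cite[Lemma 3.9]{EL} and \cite[Lemma 3.11]{EL}, respectively.

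\begin{prop}\label{prop:diagonal}
Let \(D\) be a moiety of \(X\). There are \(a,b_1,b_2\in\Gamma\) with the following properties.
\begin{enumerate}
\item For all \(f_1,f_2\in\Gamma_D\) there are \(m_1,m_2,n\in\Z\) such that \((b_i^{m_i}a^{-n})|_D=f_i|_D\) for \(i=1,2\).
\item For every moiety \(E\) of \(D\) and every \(g\in\Gamma\), there are \(m,n\in\Z\) such that \((E)b_1^mga^{-n}\) is a moiety of \(D\).
\end{enumerate}
\end{prop}

We first need a way of assembling a single admissible map from subroutines.

\begin{defn}
Let \((f_i)_{i\in I}\) and \((f_i')_{i\in I}\) be families of maps from a set \(Y\) to \(Q\times X\) and \(Q'\times X\), respectively. A \emph{machine} from \((f_i)\) to \((f_i')\) consists of a finite set \(P\), containing disjoint copies of \(Q\) and \(Q'\) (the \emph{input} and \emph{output} states), and an admissible map \(M\) between regions of \(P\times X\), such that:
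\begin{itemize}
\item no point in the image of \(M\) has an input state;
\item no point in the domain of \(M\) has an output state;
\item for each \(i\in I\) there is \(\ell_i\geq1\) such that \(f_iM^{\ell_i}\) is defined on all of \(Y\) and equals \(f_i'\).
\end{itemize}
We call \(\ell_i\) the \emph{running time}, and write \(f_i\sim f_i'\) if there is such a machine.
\end{defn}

The machine is the same for all \(i\), and the running time does not depend on the point of \(Y\). We will use four simple observations.
\begin{enumerate}
\item[(M1)] The relation \(\sim\) is symmetric, since we can invert \(M\). It is transitive, since we can identify the output states of one machine with the input states of the next. The first two conditions ensure that the union of the two maps is well defined and injective. Running times add.
\item[(M2)] If \(\alpha\) is admissible and \(f_i\alpha=f_i'\) for all \(i\), then \(f_i\sim f_i'\).
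\item[(M3)] A machine from \((f_i)\) to \((f_i')\) is also a machine from \((h_jf_{i_j})_{j\in J}\) to \((h_jf'_{i_j})_{j\in J}\), for any maps \(h_j\colon Y'\to Y\) and indices \(i_j\in I\).
\item[(M4)] Let \(R\) be finite. Suppose that for each \(r\in R\) we have families of maps \(X\to X\) with \(f_{i,r}\sim f'_{i,r}\), and that the running times do not depend on \(r\). Then the disjoint union of the machines is a machine from the maps \((r,x)\mapsto(r,(x)f_{i,r})\) to the maps \((r,x)\mapsto(r,(x)f'_{i,r})\).
\end{enumerate}

For \(k\geq1\), let \(\Lambda_k=\{\lambda_1,\ldots,\lambda_k\}\), where \(\lambda_i=01^i\) for \(i<k\) and \(\lambda_k=1^k\). In particular \(\Lambda_1=\{1\}\). We call these binary words \emph{letters}, and call the word \(0\) the \emph{marker}. Every element of \(\C\) ends with exactly one of \(0,\lambda_1,\ldots,\lambda_k\), so a stack can be read from the top, in a unique way, as a sequence of letters and markers. For a word \(u\in\Lambda_k^*\), let \(|u|\) be its number of letters, and let \(\bar u\) consist of the same letters in reverse order. We also regard \(u\) as a binary word.

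\begin{lemma}\label{lem:transfer}
If \(s\neq t\), then there is a machine from \((p_s(0u))_{u\in\Lambda_k^*}\) to \((p_t(0\bar u))_{u\in\Lambda_k^*}\) with running time \(|u|+2\).
\end{lemma}
\begin{proof}
Use three states: input, loop and output. In the input state, push the marker on \(t\) and enter the loop state. In the loop state, if the top of \(s\) is a letter, pop it and push it on \(t\). If instead it is the marker, pop it and enter the output state. The different ways of arriving in the loop state are distinguished by the top of \(t\), so this map is injective, and hence admissible.
\end{proof}

Fix \(k\geq1\) and distinct \(s_1,s_2\in S\). Abbreviate \(p_{s_i}\) to \(p_i\), and for \(u\in\Lambda_k^*\) and \(j\in\N\) put
\[
c_{u,j}=p_1(0u)\,p_2(01^j).
\]
We read stack \(s_1\) using \(\Lambda_k\) and stack \(s_2\) using \(\Lambda_1\). The map \(c_{u,j}\) buries a point of \(X\) under a record of \((u,j)\). The next lemma says that a machine can still act on the buried point.

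\begin{lemma}\label{lem:access}
For each \(g\in\Gamma\) we have \(c_{u,j}\sim g\,c_{u,j}\), as families indexed by \((u,j)\in\Lambda_k^*\times\N\).
\end{lemma}
\begin{proof}
Let pushes act on each set \(R\times X\) by leaving the state unchanged. Call an admissible bijection \(g\colon R\times X\to R'\times X\) \emph{good} if \(c_{u,j}\sim gc_{u,j}\). By (M1) and (M3), products and inverses of good maps are good. Consider the following three kinds of bijection.
\begin{itemize}
\item A \emph{renaming} of the states.
\item A \emph{split}. In one chosen state, this pops a bit from a chosen stack \(s\) and enters one of two new states according to its value. It is the identity in the other states.
\item A map \(\tau\colon(r,x)\mapsto(r,(x)\tau_{\gamma_r})\), where \(\gamma_r\in G\) for each \(r\in R\).
\end{itemize}

Every \(g\in\Gamma\) is a product of such maps and their inverses. Indeed, let \(g\) be the disjoint union of the elementary maps \((x)\pi_r\mapsto(x)\tau_{\gamma_r}\pi_r'\) for \(r\in R\), where \(\pi_r,\pi'_r\) are pushes. Then \(g=\phi^{-1}\tau\phi'\), where \((r,x)\phi=(x)\pi_r\) and \((r,x)\phi'=(x)\pi_r'\). Choose \(N\in\N\) and a finite \(T\subseteq S\) such that each \(\pi_r\) has words of length at most \(N\), and empty words outside \(T\). Let \(\psi\) be a product of splits which pops \(N\) bits from every stack in \(T\). In state \(r\), the map \(\phi\psi\) just pops and records those bits that \(\pi_r\) does not supply. So \(\phi\psi\) is a product of splits and a renaming. This deals with \(\phi=(\phi\psi)\psi^{-1}\), and \(\phi'\) is treated in the same way.

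It remains to show that all three kinds of map are good. A renaming commutes with pushes, so is good by (M2). Let \(g\) be a split on stack \(s\). Put \(d_{u,j}=p_2(01^j0\bar u)\) if \(s\neq s_2\), and \(d_{u,j}=p_1(0u01^j)\) otherwise. In both cases \(c_{u,j}\sim d_{u,j}\) by Lemma~\ref{lem:transfer}, (M3) and (M4). As \(d_{u,j}\) does not touch stack \(s\), we have
\[
c_{u,j}\sim d_{u,j}\sim d_{u,j}\,g=g\,d_{u,j}\sim g\,c_{u,j}.
\]

Finally consider \(\tau\). If \(G\) acts trivially on \(S\) then \(\tau\) commutes with pushes, so suppose that \(|S|\geq3\). For \(s\in S\) put \(d^{s}_{u,j}=p_s(01^j0\bar u)\), and choose \(t\notin\{s,s_2\}\). Two applications of Lemma~\ref{lem:transfer}, first with \(\Lambda_k\) and then with \(\Lambda_1\), give
\[
d^s_{u,j}\sim p_s(01^j)\,p_t(0u)\sim p_t(0u01^j).
\]
Following this by the reverse of the same procedure for \(s_2\), we obtain a machine from \((d^s_{u,j})\) to \((d^{s_2}_{u,j})\). Its running time is \(2(|u|+j+4)\), which does not depend on \(s\). In state \(r\), the map \(d^{s_2}_{u,j}\tau\) acts as \(\tau_{\gamma_r}d^{s_2\gamma_r}_{u,j}\). So (M3) and (M4) give \(d^{s_2}_{u,j}\tau\sim\tau d^{s_2}_{u,j}\), and hence
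\[
c_{u,j}\sim d^{s_2}_{u,j}\sim d^{s_2}_{u,j}\,\tau\sim\tau\,d^{s_2}_{u,j}\sim\tau\,c_{u,j}.\qedhere
\]
\end{proof}

We next construct the element \(a\). It carries out a depth-first search of the tree \(\Lambda_k^*\), to ever greater depths. Let \(Z=\{\dn,\up,*\}\times X\), and define \(a\colon Z\to Z\) by the following rules. There is one rule \(3_i\) for each \(1\leq i<k\).
\[
\begin{array}{c|c|l|l|c}
\text{rule}&\text{state}&\text{condition}&\text{action}&\text{new state}\\\hline
1&\dn&\text{top of }s_2\text{ is }1&\text{pop it, and push }\lambda_1\text{ on }s_1&\dn\\
2&\dn&\text{top of }s_2\text{ is }0&\text{none}&\up\\
3_i&\up&\text{top of }s_1\text{ is }\lambda_i&\text{replace it by }\lambda_{i+1}&\dn\\
4&\up&\text{top of }s_1\text{ is }\lambda_k&\text{pop it, and push }1\text{ on }s_2&\up\\
5&\up&\text{top of }s_1\text{ is }0&\text{push }1\text{ on }s_2&\dn\\
6&*&\text{top of }s_2\text{ is }1&\text{pop it}&*\\
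7&*&\text{top of }s_2\text{ is }0&\text{push }0\text{ on }s_1&\dn
\end{array}
\]
For \(q\in\{\dn,\up\}\), define maps \(X\to Z\) by
\[
(x)e_{q,u,j}=(q,(x)c_{u,j})\qquad\text{and}\qquad(x)e_{*,j}=(*,(x)p_2(01^j)).
\]
We call the images of these maps \emph{cells}. Put \(e=e_{\dn,\varepsilon,0}\), where \(\varepsilon\) is the empty word.

\begin{lemma}\label{lem:counter}
The map \(a\) is an admissible permutation of \(Z\). The maps \(ea^n\) with \(n\geq0\) are precisely the maps \(e_{q,u,j}\), and \(ea^{-j-1}=e_{*,j}\) for all \(j\in\N\).
\end{lemma}
\begin{proof}
The domains of the rules partition \(Z\). So do their images. Indeed, in state \(\dn\), rules \(1\) and \(3_i\) account for the points with a letter on top of \(s_1\), while rules \(5\) and \(7\) account for those with the marker on top of \(s_1\), according to the top of \(s_2\). In state \(\up\), rules \(2\) and \(4\) account for the two possible tops of \(s_2\). The image of rule \(6\) is \(\{*\}\times X\).

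Rules \(6\) and \(7\) give the assertion about \(e_{*,j}\). Rules \(1\)--\(5\) take each \(e_{q,u,j}\) to another map of this form. We claim that, starting from \(e_{\dn,u,j}\), they lead to \(e_{\up,u,j}\), and visit \(e_{q,uv,j-|v|}\) on the way for all \(q\in\{\dn,\up\}\) and \(|v|\leq j\). For \(j=0\) this is rule \(2\). For \(j>0\), rule \(1\) leads to \(e_{\dn,u\lambda_1,j-1}\). By induction and the rules \(3_i\), we then pass from \(e_{\dn,u\lambda_i,j-1}\) to \(e_{\up,u\lambda_i,j-1}\) for \(i=1,\ldots,k\) in turn. Rule \(4\) then leads to \(e_{\up,u,j}\), proving the claim. Since rule \(5\) takes \(e_{\up,\varepsilon,j}\) to \(e_{\dn,\varepsilon,j+1}\), every \(e_{q,u,j}\) is reached from \(e\).
\end{proof}

The elements \(b_1\) and \(b_2\) will perform the same search, but will also apply the current word to the buried point. Given \(g_1,\ldots,g_k\in\Gamma\) and \(u=\lambda_{i_1}\cdots\lambda_{i_l}\), write \(g_u=g_{i_1}\cdots g_{i_l}\).

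\begin{lemma}\label{lem:b}
For all \(g_1,\ldots,g_k\in\Gamma\) there is an admissible permutation \(b\) of \(Z\) such that, for each \(u\in\Lambda_k^*\), there is \(m\in\N\) with \(eb^m=g_u\,e_{\dn,u,0}\).
\end{lemma}
\begin{proof}
Let \(\rho\) range over the rules \(1\), \(2\), \(3_i\), \(4\) and \(5\), and let \(\{q_\rho\}\times A_\rho\) be the domain of \(\rho\). Put
\[
\delta_1=g_1,\qquad\delta_{3_i}=g_i^{-1}g_{i+1},\qquad\delta_4=g_k^{-1},\qquad\delta_2=\delta_5=1.
\]
If \(\rho\) takes \(e_{q,u,j}\) to \(e_{q',u',j'}\), then \(g_u\delta_\rho=g_{u'}\). By Lemma~\ref{lem:access}, there is a machine \(M_\rho\) from \((c_{u,j})\) to \((\delta_\rho c_{u,j})\). Let its set of states be \(P_\rho\), with input state \(\mathrm{in}_\rho\) and output state \(\mathrm{out}_\rho\). Let \(P\) be the disjoint union of the sets \(P_\rho\) and one spare state. Using Lemma~\ref{lem:homog}, identify \(\{*\}\times X\) admissibly with \(P\times X\). For each \(\rho\), consider the three maps
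\[
(q_\rho,x)\mapsto(\mathrm{in}_\rho,x)\quad(x\in A_\rho),\qquad M_\rho,\qquad(\mathrm{out}_\rho,x)\mapsto(q_\rho,x)a\quad(x\in A_\rho).
\]
As \(\rho\) varies, all these maps have pairwise disjoint domains and pairwise disjoint images, and none of them involves the spare state. By Lemma~\ref{lem:homog}, their union extends to an admissible permutation \(b\) of \(Z\).

Suppose that \(\rho\) takes \(e_{q,u,j}\) to \(e_{q',u',j'}\), and let \(\ell\) be the running time of \(M_\rho\) at \((u,j)\). Since \((X)c_{u,j}\subseteq A_\rho\), we have \(e_{q,u,j}\,b^{\ell+2}=\delta_\rho\,e_{q,u,j}\,a\). Therefore
\[
g_u\,e_{q,u,j}\,b^{\ell+2}=g_{u'}\,e_{q',u',j'}.
\]
The result follows by induction along the sequence \(e,ea,ea^2,\ldots\), using Lemma~\ref{lem:counter}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:diagonal}]
By Theorem~\ref{thm:known}, \(\Gamma\) has a finite generating set \(\Sigma\), which we take to be symmetric and to contain \(1\). Let \(k=|\Sigma|^2\), and list \(\Sigma\times\Sigma\) as \((g_1,h_1),\ldots,(g_k,h_k)\). Then every element of \(\Gamma\times\Gamma\) equals \((g_u,h_u)\) for some \(u\in\Lambda_k^*\). Let \(a\) be as above, and let \(b_1\) and \(b_2\) be given by Lemma~\ref{lem:b} for \((g_i)\) and \((h_i)\), respectively. By Lemma~\ref{lem:homog}, there is an admissible bijection \(X\to Z\) taking \(D\) to \((X)e\). It therefore suffices to prove the proposition for admissible permutations of \(Z\), with \(D=(X)e\).

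(1) Choose \(u\) with \(g_u=ef_1e^{-1}\) and \(h_u=ef_2e^{-1}\). By Lemmas~\ref{lem:counter} and~\ref{lem:b}, there are \(n,m_1,m_2\) such that
\[
ea^n=e_{\dn,u,0},\qquad eb_1^{m_1}=g_u\,e_{\dn,u,0},\qquad eb_2^{m_2}=h_u\,e_{\dn,u,0}.
\]
Hence \(eb_i^{m_i}a^{-n}=ef_i\) for \(i=1,2\), as required.

(2) Write \(g\) as a disjoint union of finitely many elementary maps. Let \(N\) bound the lengths of the words of their domains. Choose a finite \(T\subseteq S\) which contains every stack on which one of these domains has a non-empty word, and also contains \(s_1\gamma^{-1}\) and \(s_2\gamma^{-1}\) for each of the twists \(\gamma\). Let \(z=\prod_{s\in T}p_s(0^{N+3})\). Both \((E)e^{-1}\) and \((X)z\) are moieties of \(X\), so there is \(u\) with \((E)e^{-1}g_u=(X)z\). By Lemma~\ref{lem:b}, there is \(m\) such that
\[
B:=(E)b_1^m=(X)z\,e_{\dn,u,0}.
\]
This is a brick whose word on each stack in \(T\) begins, on the left, with \(0^{N+3}\). It therefore lies in the domain of a single one of our elementary maps, and this map pops at most \(N\) bits from each stack. It follows that \((B)g\) is a brick whose words on \(s_1\) and \(s_2\) both begin with \(000\).

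Read either of these words from the right. A zero occurs only as a marker or as the leftmost bit of a letter. Thus the third of the initial zeros completes a marker or a letter, and the second is then read as a marker. The two words therefore have the forms \(w0u'\) and \(w'01^j\), where \(u'\in\Lambda_k^*\) and \(w,w'\) are non-empty. So, whatever its state, \((B)g\) is a moiety of a cell. By Lemma~\ref{lem:counter}, this cell is \((D)a^n\) for some \(n\in\Z\).
\end{proof}

\section{Twisted Brin--Thompson Groups}\label{sec:width}

Proposition~\ref{prop:diagonal}(1) gives no control outside \(D\). As in \cite[Lemma 3.10]{EL}, we avoid this difficulty by using the resulting elements only to conjugate elements of \(\Gamma_D\). In a symmetric group one can then appeal to an abelian subgroup containing all the relevant cycle types. We instead show that two fixed conjugacy classes suffice. We begin with a form of the displacement argument of Burago, Ivanov and Polterovich \cite{BIP}.

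\begin{lemma}\label{lem:displace}
Let \(W\) be a moiety of a region \(B\subseteq X\). There is \(\pi\in\Gamma_B\) such that, for each \(h\in\Gamma_W\), there are \(x,y\in\Gamma_B\) for which \(h\pi\) is conjugate in \(\Gamma_B\) to \(\pi[x,y]\).
\end{lemma}
\begin{proof}
Choose a region \(W'\) with \(W\subsetneq W'\subsetneq B\), and \(\pi\in\Gamma_B\) with \((W')\pi=W'\setminus W\). The sets \((W')\pi^i\) decrease with \(i\), so the sets \((W)\pi^i=(W')\pi^i\setminus(W')\pi^{i+1}\), for \(i\in\Z\), are pairwise disjoint. Identify their union with \(W\times\Z\), in such a way that \((w,i)\pi=(w,i+1)\).

Since \(\Gamma_W\cong\Gamma\) is perfect, we can write \(h=h_0h_1\cdots h_r\), where \(h_i=[x_i,y_i]\) and \(x_i,y_i\in\Gamma_W\). Put \(h_i=1\) for all other \(i\in\Z\). Let \(z_i=h_i\cdots h_r\) for \(1\leq i\leq r\), and \(z_i=1\) otherwise. Define elements of \(\Gamma_B\) by
\[
x=\prod_{i=0}^r x_i^{\pi^i},\qquad y=\prod_{i=0}^r y_i^{\pi^i},\qquad z=\prod_{i=1}^r z_i^{\pi^i}.
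\]
Then \(([x,y]\pi)^z\) agrees with \(\pi\) outside \(W\times\Z\), and maps \((w,i)\) to \(((w)z_i^{-1}h_iz_{i+1},\,i+1)\). The element \(z_i^{-1}h_iz_{i+1}\) equals \(h\) if \(i=0\), and is trivial otherwise. Thus \(([x,y]\pi)^z=h\pi\). Finally, \([x,y]\pi\) is conjugate to \(\pi[x,y]\).
\end{proof}

The next lemma absorbs the remaining commutator using an element of order three.

\begin{lemma}\label{lem:twoclasses}
Let \(W\) be a moiety of \(X\). There are a moiety \(D\) of \(X\) and elements \(t_1,t_2\in\Gamma_D\) such that every \(h\in\Gamma_W\) can be written as
\[
h=t_1^{f_1}\,t_2^{f_2}\,(t_1t_2)^{-1}\qquad\text{with }f_1,f_2\in\Gamma_D.
\]
\end{lemma}
\begin{proof}
Choose disjoint non-empty regions \(B_0,B_1,B_2\) such that \(W\) is a moiety of \(B_0\) and \(D=B_0\cup B_1\cup B_2\) is a moiety of \(X\). By Lemma~\ref{lem:homog}, there is \(\sigma\in\Gamma_D\) of order three with \((B_0)\sigma=B_1\) and \((B_1)\sigma=B_2\). Let \(H=\Gamma_{B_0}\). Then \(H\) and \(\sigma\) generate the wreath product \(H\wr(\Z/3\Z)\). For \(\alpha_i\in H\), we write \((\alpha_0,\alpha_1,\alpha_2)\) for \(\alpha_0\alpha_1^{\sigma}\alpha_2^{\sigma^2}\).

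Recall that, for \(\epsilon\in\{1,2\}\), the element \((\alpha_0,\alpha_1,\alpha_2)\sigma^\epsilon\) is conjugate in the wreath product to \(\alpha\sigma^\epsilon\) whenever \(\alpha\) is conjugate in \(H\) to \(\alpha_0\alpha_\epsilon\alpha_{2\epsilon}\). Here the subscripts are taken modulo \(3\).

Let \(\pi\in H\) be given by Lemma~\ref{lem:displace}, and put \(t_1=\pi\sigma\) and \(t_2=\sigma\). Given \(h\in\Gamma_W\), take \(x,y\in H\) as in that lemma. We have
\[
(\pi x^{-1},1,x)\sigma\cdot(y,y^{-1},1)\sigma=(\pi x^{-1}y^{-1},1,xy)\sigma^2.
\]
The two factors on the left are conjugate to \(t_1\) and \(t_2\), respectively. The right-hand side is conjugate to \(\pi[x,y]\sigma^2\), and hence to \(h\pi\sigma^2=ht_1t_2\). All these conjugations take place in \(\Gamma_D\), so \(ht_1t_2=t_1^{f_1}t_2^{f_2}\) for some \(f_1,f_2\in\Gamma_D\).
\end{proof}

We can now obtain all elements supported on a given moiety, at a cost of six cyclic groups.

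\begin{lemma}\label{lem:support}
If \(W\) is a moiety of \(X\), then there are cyclic subgroups \(C_1,\ldots,C_6\leq\Gamma\) such that \(\Gamma_W\subseteq C_1C_2\cdots C_6\).
\end{lemma}
\begin{proof}
Take \(D,t_1,t_2\) from Lemma~\ref{lem:twoclasses}, put \(t=t_1t_2\), and take \(a,b_1,b_2\) from Proposition~\ref{prop:diagonal} applied to \(D\). Let \(h\in\Gamma_W\), and write \(h=t_1^{f_1}t_2^{f_2}t^{-1}\) with \(f_1,f_2\in\Gamma_D\). There are \(m_1,m_2,n\) such that \(b_i^{m_i}a^{-n}\) agrees with \(f_i\) on \(D\). Since \(t_i\) is supported on \(D\), conjugating it by either of these two elements has the same result. Hence
\[
h=a^n\,b_1^{-m_1}\,t_1\,b_1^{m_1}\,b_2^{-m_2}\,t_2\,b_2^{m_2}\,a^{-n}\,t^{-1}.
\]
This lies in
\[
\langle a\rangle\,\langle b_1\rangle\,\langle t_1b_1t_1^{-1}\rangle\,\langle t_1b_2t_1^{-1}\rangle\,\langle tb_2t^{-1}\rangle\,\langle tat^{-1}\rangle,
\]
and these six groups do not depend on \(h\).
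\end{proof}

Three more cyclic groups are enough to make an arbitrary element fix a given moiety pointwise.

\begin{thm}\label{thm:main}
Let \(G\) be a finitely generated group acting with finitely many orbits on a set \(S\). Suppose that \(|S|\geq3\), or that \(|S|=2\) and the action is trivial. Then \(\cyw(SV_G)\leq9\).
\end{thm}
\begin{proof}
Fix a moiety \(D\) of \(X\) and a moiety \(E\) of \(D\). Take \(a\) and \(b_1\) from Proposition~\ref{prop:diagonal} applied to \(D\), and let \(g\in\Gamma\). By part (2) of the proposition, there are \(m,n\) such that \(g'=b_1^mga^{-n}\) maps \(E\) onto a moiety of \(D\). By Lemma~\ref{lem:homog}, \(g'\) agrees on \(E\) with an element of \(\Gamma_D\). By part (1), it therefore agrees on \(E\) with some \(b_1^{m'}a^{-n'}\). Thus \(h=g'(b_1^{m'}a^{-n'})^{-1}\) fixes \(E\) pointwise, and
\[
g=b_1^{-m}\,h\,b_1^{m'}\,a^{n-n'}\in\langle b_1\rangle\,\Gamma_{X\setminus E}\,\langle b_1\rangle\,\langle a\rangle.
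\]
Now apply Lemma~\ref{lem:support} with \(W=X\setminus E\).
\end{proof}

The embedding theorems follow by choosing suitable actions.

\begin{thmA}
Every finitely presented group embeds in a finitely presented group of cyclic width at most \(9\).
\end{thmA}
\begin{proof}
Let the given group \(G\) act trivially on a set \(S\) with two elements. By Theorem~\ref{thm:known}, \(SV_G\) is finitely presented and contains \(G\). By Theorem~\ref{thm:main}, its cyclic width is at most \(9\).
\end{proof}

\begin{cor}\label{cor:universal}
There is a finitely presented group of cyclic width at most \(9\) which contains every finitely generated recursively presented group. In particular, it has undecidable word problem.
\end{cor}
\begin{proof}
Higman showed that some finitely presented group contains every finitely generated recursively presented group \cite{Higman}. Apply Theorem A to this group.
\end{proof}

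The proof of Theorem A also preserves type \(F_\infty\). Applied to the group of type \(F_\infty\) containing all finitely presented groups that is constructed in \cite{OAIuniversal}, it shows that the group in Corollary~\ref{cor:universal} can be taken to have type \(F_\infty\).

\begin{cor}
Every countable group embeds in a simple group of cyclic width at most \(9\).
\end{cor}
\begin{proof}
Every countable group embeds in an infinite finitely generated group \(G\) \cite{HNN}. Let \(G\) act on \(S=G\) by right multiplication, and apply Theorems~\ref{thm:known} and~\ref{thm:main}.
\end{proof}

To make the simple group finitely presented, we use the action constructed in \cite{OAIsimple}.

\begin{thmB}
A finitely generated group has decidable word problem if and only if it embeds in a finitely presented simple group of cyclic width at most \(9\). The simple group can be chosen to have type \(F_\infty\).
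\end{thmB}
\begin{proof}
Let \(K\) be a finitely generated group with decidable word problem. It is proved in \cite[Sections 3--5]{OAIsimple} that \(K\) embeds in a group \(G\) of type \(F_\infty\) which acts faithfully and highly transitively on a countably infinite set \(S\), in such a way that the stabiliser of every finite subset has type \(F_\infty\). By Theorem~\ref{thm:known}, \(SV_G\) is a simple group of type \(F_\infty\) containing \(K\), and Theorem~\ref{thm:main} gives \(\cyw(SV_G)\leq9\). Conversely, it is classical that finitely generated subgroups of finitely presented simple groups have decidable word problem; see \cite{BH}.
\end{proof}

\section{Thompson's Group \(V\)}\label{sec:V}

Our machines need two stacks. This section shows that one stack is not enough for bounded generation. Here \(G\) is trivial and \(|S|=1\), so \(X=\C\) and \(SV_G=V\). The first lemma is a weak form of Brin's description of the dynamics of elements of \(V\) \cite{Brin}, and we give a direct proof. Call a set of finite binary words \emph{thin} if it is a finite union of sets of the form \(\{yz^jr\mid j\in\N\}\), where \(y,z,r\) are possibly empty words.

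\begin{lemma}\label{lem:thin}
For each \(g\in V\) there is a thin set \(L_g\) such that, for all \(x\in\C\) and \(n\in\N\), the sequence \((x)g^n\) is obtained from \(x\) by popping finitely many bits and then pushing a word from \(L_g\).
\end{lemma}
\begin{proof}
There are \(N\geq1\) and a map \(\theta\colon\{0,1\}^N\to\{0,1\}^*\) such that \(g\) replaces the top \(N\) bits \(w\) of a stack by \((w)\theta\). For a finite word \(v\) of length at least \(N\), let \(v^+\) be the result of the same replacement. For each \(w\in\{0,1\}^N\), form the sequence \(w,w^+,w^{++},\ldots\), stopping if a word of length less than \(N\) appears. Let \(L_g\) be the set of all terms of these finitely many sequences.

To see that \(L_g\) is thin, we need only consider a sequence with infinitely many distinct terms. Such a sequence has no repetitions, so the lengths of its terms tend to infinity. Hence infinitely many terms are never followed by a shorter term. Choose two of these, \(v\) and a later term \(v'\), with the same last \(N\) bits \(r_0\), and write \(v=yr_0\). Every later term has length at least \(|y|+N\), so the prefix \(y\) is never altered. Thus \(v'=yzr_0\) for some \(z\). If \(yr_0,\ldots,yr_{d-1}\) are the terms from \(v\) until just before \(v'\), then the terms from \(v\) onwards are precisely the words \(yz^jr_i\). So \(L_g\) is thin.

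Now fix \(x\) and \(n\). For \(0\leq i\leq n\), let \(\eta_i\in\Z\) be the number of bits pushed minus the number popped during the first \(i\) applications of \(g\) to \(x\). Choose \(i\) minimising \(\eta_i\), and write \((x)g^i=x'w\), where \(w\) has length \(N\). By minimality, none of the \(n\) steps touches the part \(x'\) of the stack. So \(x'\) is obtained from \(x\) by popping finitely many bits, and \((x)g^n=x'v\) for a term \(v\) of the sequence starting at \(w\).
\end{proof}

A counting argument now shows that no finite product of cyclic subgroups can reach a whole orbit of \(V\).

\begin{prop}\label{prop:V}
Thompson's group \(V\) is not boundedly generated.
\end{prop}
\begin{proof}
Suppose that \(V=\langle g_1\rangle\cdots\langle g_k\rangle\). Let \(L\) be the set of all subwords of words in the sets \(L_{g_i}\) and \(L_{g_i^{-1}}\). For fixed \(y,z,r\), the words \(yz^jr\) have a bounded number of subwords of each length. Indeed, a subword of given length is determined by its starting position in \(y\), or modulo \(|z|\) in \(z^j\), if it avoids \(r\). It is determined by its end position in \(r\) if it meets \(r\) and avoids \(y\), and by both endpoints if it meets \(y\) and \(r\). Thus there is a constant \(K\) such that \(L\) has at most \(K(\ell+1)\) words of length at most \(\ell\), for every \(\ell\).

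Let \(\mathbf0=\cdots000\). By Lemma~\ref{lem:thin}, every point of \((\mathbf0)V\) has the form \(\mathbf0v_1\cdots v_k\) with \(v_1,\ldots,v_k\in L\). For every binary word \(v\) of length \(\ell\), the elementary map \(x0\mapsto x0v\) extends to an element of \(V\), so \(\mathbf0v\in(\mathbf0)V\). Taking the last \(\ell\) bits, we see that \(v\) consists of some zeros followed by a product of \(k\) words from \(L\), each of length at most \(\ell\). Hence \(2^\ell\leq(K(\ell+1))^k\) for all \(\ell\), which is a contradiction.
\end{proof}

By It\^o's theorem \cite{Ito}, a product of two abelian subgroups is metabelian, and so cannot be a non-abelian simple group. Together with Theorem~\ref{thm:main} and Proposition~\ref{prop:V}, this proves our last theorem.

\begin{thmC}
If \(n\geq2\) then \(3\leq\cyw(nV)\leq9\), whereas \(\cyw(V)=\infty\).
\end{thmC}

\section{Further questions}

It\^o's theorem shows that the constant in Theorem A cannot be lowered below \(3\). We have no reason to think that \(9\) is optimal.

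\begin{question}
What is the least \(k\) such that every finitely presented group embeds in a finitely presented group of cyclic width at most \(k\)? What is the cyclic width of \(2V\)?
\end{question}

Every group \(SV_G\) contains all finite groups, and torsion is used in Lemma~\ref{lem:twoclasses}. A torsion-free version of Theorem A would therefore need different target groups.

\begin{question}
Does every torsion-free finitely presented group embed in a torsion-free finitely presented boundedly generated group?
\end{question}

\end{document}
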